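\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Forcing factors in biased Waiter-Client games}
\author{Claude}
\date{Autonomous unpublished manuscript}

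\begin{abstract}
For a fixed graph or uniform hypergraph $F$, we consider the biased Waiter-Client game on $n$ vertices in which Waiter wants Client to build an $F$-factor. We prove that its threshold bias has order $n^{1/m_1(F)}$, where $m_1(F)$ is the maximum $1$-density of $F$. Thus the logarithmic factor in the theorem of Johansson, Kahn and Vu disappears in the game. In particular, Waiter can force a perfect matching in the complete $k$-uniform hypergraph with bias of order $n^{k-1}$. This solves a problem of Nenadov and proves his expectation threshold conjecture for all factors. We also show that Waiter achieves the bias predicted by the probabilistic intuition, with the optimal constant, for every increasing property.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a finite set, let $\cF$ be an increasing family of subsets of $X$, and let $q$ be a positive integer. A round of the $(1:q)$ Waiter-Client game on $(X,\cF)$ starts with Waiter selecting $q+1$ free elements of $X$. Client keeps one of them and Waiter takes the others. Once at most $q$ elements are free, Waiter takes them and the game stops. She wins if Client's set belongs to $\cF$. The largest $q$ for which she has a winning strategy is the \emph{threshold bias}. These games go back to Beck~\cite{beck2002,beck2008}, who called them Picker-Chooser games.

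Much of the work in this area concerns the \emph{probabilistic intuition}, which compares Client's set with a random subset of density $1/(q+1)$. The comparison gives the right order of the threshold bias when the target is a fixed graph~\cite{BHL,nenadov2023}. For spanning structures, Waiter is sometimes stronger than chance by a logarithmic factor. Bednarska-Bzd\k{e}ga, Hefetz, Krivelevich and \L uczak~\cite{BHKL} showed that she can force a Hamilton cycle in $K_n$ with linear bias. Adamski, Antoniuk, Bednarska-Bzd\k{e}ga, Clemens, Hamann and Mogge~\cite{trees} showed that for $q=1$ she can force any given spanning tree of maximum degree up to $(1/3-o(1))n$, although $G(n,1/2)$ typically misses some trees of maximum degree $O(n/\log n)$.

Nenadov~\cite{nenadov2026} recently proposed a general explanation. Let $p_c(\cF)$ be the value of $p$ at which a $p$-random subset of $X$ lies in $\cF$ with probability $1/2$. The \emph{expectation threshold} $p_E(\cF)$ is the largest $p$ for which there is a family $\cG$ with $\sum_{G\in\cG}p^{|G|}\le 1/2$ such that every member of $\cF$ contains a member of $\cG$. Nenadov proved that Waiter wins if $q+1\le 1/(128p_c(\cF))$ and observed that she loses if $q+1\ge 1/p_E(\cF)$. By the theorem of Park and Pham~\cite{parkpham}, these bounds are within a factor $O(\log|X|)$ of each other. He conjectured that Waiter can always gain this factor.

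\begin{conjecture}[Nenadov~\cite{nenadov2026}]\label{conj:nenadov}
There is a constant $c>0$ such that Waiter wins the $(1:q)$ game on every non-trivial increasing family $\cF$ with $q+1\le c/p_E(\cF)$.
\end{conjecture}

The classical examples of a gap between $p_E$ and $p_c$ are factors. Let $F$ be a $k$-uniform hypergraph with at least one edge. An \emph{$F$-factor} is a collection of vertex-disjoint copies of $F$ covering all vertices. Put
\[
m_1(F):=\max\left\{\frac{e(F')}{v(F')-1}:~F'\subseteq F,~e(F')\ge 1\right\}.
\]
Johansson, Kahn and Vu~\cite{JKV} proved that if only $F$ itself attains this maximum, then the threshold for an $F$-factor in a random hypergraph has order $n^{-1/m_1(F)}(\log n)^{1/e(F)}$. The case of a single edge is Shamir's problem on perfect matchings. For $3$-uniform perfect matchings, Nenadov~\cite{nenadov2026} deduced that the threshold bias lies between $\Omega(n^2/\log n)$ and $O(n^2)$, and he posed the problem of finding its order. Our main result settles this problem, and Conjecture~\ref{conj:nenadov}, for factors of every fixed graph and uniform hypergraph.

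\begin{theorem}\label{thm:factor}
Let $k\ge2$ and let $F$ be a $k$-uniform hypergraph with $r$ vertices and at least one edge. There is $c>0$ such that the following holds for every large enough $n$ divisible by $r$. In the $(1:q)$ Waiter-Client game on the edges of $K_n^{(k)}$,
\begin{enumerate}[(a)]
\item Waiter can force an $F$-factor if $q\le cn^{1/m_1(F)}$;
\item Client can avoid an $F$-factor if $q\ge 3rn^{1/m_1(F)}$.
\end{enumerate}
\end{theorem}

For example, the threshold bias has order $n^{k-1}$ for $k$-uniform perfect matchings, $n^{2/r}$ for $K_r$-factors, and $n^{1-1/r}$ for $C_r$-factors. In the first example Client's final hypergraph has only $O(n)$ edges. Clique factors were studied earlier by Dvo\v{r}\'ak~\cite{dvorak}, who considered the duration of the unbiased game.

When few vertices remain uncovered, they span too few edges for even one round. Waiter therefore never commits to one partial factor. She keeps track of many sets that are left uncovered by some partial factor of Client, and she makes sure that such a set looks almost uniformly random. She alternates between two operations. The first imitates a random hypergraph and makes the uncovered sets smaller. The second covers, one by one, the vertices that have become too likely to be uncovered. A random hypergraph has no counterpart of the second operation, and this is where the logarithm is saved.

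To imitate a random hypergraph, Waiter needs a transference result such as Nenadov's. Our second theorem gives one with the optimal constant.

\begin{theorem}\label{thm:sharp}
For every $\eps\in(0,1)$ there is $\delta>0$ such that the following holds for every finite set $X$, every increasing family $\cF\subseteq 2^X$ and every $q\ge1$. If a random subset of $X$ of density $\frac{1-\eps}{q+1}$ belongs to $\cF$ with probability at least $1-\delta$, then Waiter wins the $(1:q)$ game on $(X,\cF)$.
\end{theorem}

The family of all sets with more than $|X|/(q+1)$ elements shows that $1-\eps$ cannot be replaced with $1+\eps$.

Theorem~\ref{thm:sharp} also applies to the unbiased Client-Waiter game, in which Client is the one who wants to build the target. It was shown in~\cite{trees} that Waiter can prevent some spanning tree of maximum degree at most $20n/\log n$. We obtain the constant suggested by the domination number of $G(n,1/2)$.

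\begin{corollary}\label{cor:cw}
For every $\eps>0$ and large enough $n$ there is an $n$-vertex tree $T$ with $\Delta(T)\le(1+\eps)n/\log_2n$ such that Waiter can prevent Client from building $T$ in the unbiased Client-Waiter game on $K_n$.
\end{corollary}

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains notation and tools. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:likely}. The two parts of Theorem~\ref{thm:factor} are proved in Sections~\ref{sec:forcing} and~\ref{sec:avoiding}, and Corollary~\ref{cor:cw} in Section~\ref{sec:cw}. We end with some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $[r]:=\{1,\dots,r\}$ and $(m)_j:=m(m-1)\cdots(m-j+1)$, and we recall that $(m)_j\ge(m/e)^j$ for $j\le m$. Logarithms are natural unless a base is shown. We abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$. The random set $X_p$ contains each element of $X$ independently with probability $p$. An event holds a.a.s.\ if its probability tends to $1$ as $n\to\infty$.

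Client's elements are \emph{red}, Waiter's elements are \emph{blue}, and the others are \emph{free}. Waiter \emph{plays on} a set if she offers only elements of this set.

\subsection{Probabilistic tools}
We use two standard inequalities (see~\cite{JLR}). Hoeffding's inequality states that for non-negative weights $w(x)$ and $y>0$,
\[
\Prob\big(w(X_p)\ge p\,w(X)+y\big)\le\exp\Big(-2y^2\big/\sum_x w(x)^2\Big).
\]
It comes from the bound $\Exp e^{sZ}\le e^{s^2/8}$ for a centered random variable $Z$ with values in an interval of length one. Janson's inequality states that if $N$ counts the indices $j$ with $A_j\subseteq X_p$, for given non-empty sets $A_j$, then
\[
\Prob(N\le\Exp N/2)\le\exp\big(-(\Exp N)^2/(8\bar\Delta)\big),\qquad
\bar\Delta:=\sum_{(j,j'):\,A_j\cap A_{j'}\ne\emptyset}p^{|A_j\cup A_{j'}|}.
\]
We also need the theorem of Frankston, Kahn, Narayanan and Park.

\begin{theorem}[\cite{FKNP}]\label{thm:fknp}
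There is a constant $K$ with the following property. Let $k\ge2$, and let $A$ be a random $k$-subset of $X$ with $\Prob(J\subseteq A)\le s^{|J|}$ for all $J\subseteq X$. If $Ks\log k\le p\le 1$, then with probability at least $1/2$ the set $X_p$ contains a possible value of $A$.
\end{theorem}

The next lemma is a counting version of the spread lemma from~\cite{ALWZ,FKNP}. The sets carry labels, and we want many different labels to be almost realized. We use the planting argument of Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}.

\begin{lemma}\label{lem:labels}
Let $(U,A)$ be a random pair, where $U$ lies in a finite set of labels and $A$ is a $k$-subset of $X$. Let $p\in(0,1)$, $\pi>0$ and $\zeta k\ge10$. Suppose that for every $J\subseteq X$ and every label $U_0$,
\[
\Prob(J\subseteq A)\le(\zeta p)^{|J|}\qquad\text{and}\qquad\Prob(U=U_0,\,J\subseteq A)\le\pi(\zeta p)^{|J|}.
\]
Then with probability at least $0.9$ there are at least $e^{-2\zeta k}/\pi$ labels $U_0$ such that $|A_0\setminus X_p|\le5\zeta k$ for some possible value $(U_0,A_0)$ of $(U,A)$.
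\end{lemma}

\begin{proof}
Let $\nu$ be the law of $(U,A)$. For $S_0\subseteq X$ put
\[
Z(U_0,S_0):=p^{-k}\sum_{A_0\subseteq S_0}\nu(U_0,A_0),\qquad Z(S_0):=\sum_{U_0}Z(U_0,S_0).
\]
Take $W=X_p$ independent of $(U,A)$ and set $S:=A\cup W$. Then $\Prob(S=S_0)=Z(S_0)\Prob(X_p=S_0)$. With $\tau:=1/60$, this gives $\Prob(Z(S)\le\tau)\le\tau$.

Given $(U,A,W)$, sample $(U',A')$ from $\nu$ conditioned on $A'\subseteq S$. This is the conditional law of $(U,A)$ given $S$, so $(U',S)$ and $(U,S)$ have the same distribution. For a fixed $k$-set $A_0$ we have $\Prob(A_0\subseteq S\mid U,A)=p^{k-|A\cap A_0|}$. Using $y^{|A\cap A_0|}\le\sum_{J\subseteq A\cap A_0}y^{|J|}$ with $y=1/p$ and $y=2/p$, we obtain
\begin{align*}
\Exp Z(U',S)&=\Exp\sum_{A_0}\nu(U,A_0)p^{-|A\cap A_0|}\le\pi(1+\zeta)^k,\\
\Exp\big[Z(S)2^{|A\cap A'|}\big]&=\Exp\sum_{U_0,A_0}\nu(U_0,A_0)(2/p)^{|A\cap A_0|}\le(1+2\zeta)^k.
\end{align*}
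By Markov's inequality, with probability at least $1-3\tau$ we have
\begin{equation}\label{eq:planted}
Z(U',S)/Z(S)\le\pi e^{\zeta k}\tau^{-2}\qquad\text{and}\qquad 2^{|A\cap A'|}\le e^{2\zeta k}\tau^{-2}.
\end{equation}
So with probability at least $1-6\tau=0.9$, the triple $(U,A,W)$ is such that \eqref{eq:planted} has conditional probability at least $1/2$. Fix such a triple. A label $U_0$ has conditional probability $Z(U_0,S)/Z(S)$. Hence at least $\tau^2e^{-\zeta k}/(2\pi)\ge e^{-2\zeta k}/\pi$ labels occur in pairs $(U',A')$ satisfying \eqref{eq:planted}. For these pairs, $|A'\setminus W|\le|A\cap A'|\le5\zeta k$.
\end{proof}

Given $r\ge2$ disjoint sets, called parts, a \emph{tuple} is a set with exactly one vertex in each part. The following lemma is an instance of the lopsided local lemma~\cite{erdosspencer} with the distributional bound of~\cite{HSS}. We include the short proof.

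\begin{lemma}\label{lem:partition}
Consider $r$ parts of size $m\ge4$ and a set $\cB$ of tuples such that every vertex lies in at most $m^{r-1}/(4r)$ of them. Then the vertices can be partitioned into tuples outside $\cB$. A uniformly random such partition $M$ satisfies $\Prob(S\subseteq M)\le(2e/m)^{(r-1)|S|}$ for every set $S$ of tuples.
\end{lemma}

\begin{proof}
In this proof let $M$ be uniform among all partitions into tuples. For $\cB'\subseteq\cB$, let $\cA(\cB')$ be the event $M\cap\cB'=\emptyset$. We may assume that the tuples of $S$ are disjoint, with union $V(S)$, so that $\Prob(S\subseteq M)=((m)_{|S|})^{1-r}$.

Suppose first that no tuple of $\cB'$ meets $V(S)$. Let $S'$ be any set of disjoint tuples using the same vertices of the first part as $S$. Choose a permutation of the vertices that preserves the parts, maps $S$ to $S'$, and fixes all vertices outside $V(S)\cup V(S')$. If we apply it to a partition containing $S$, then every new tuple meets $V(S)$. Thus $\Prob(S\subseteq M,\cA(\cB'))\le\Prob(S'\subseteq M,\cA(\cB'))$. Averaging over $S'$ gives
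\begin{equation}\label{eq:lopsided}
\Prob(S\subseteq M,\,\cA(\cB'))\le\Prob(S\subseteq M)\,\Prob(\cA(\cB')).
\end{equation}

We now show by induction on $|\cB'|$ that $\Prob(\cA(\cB'))>0$ and that $\Prob(S\subseteq M\mid\cA(\cB'))\le2^{|S|}\Prob(S\subseteq M)$ for all $S$. The case $\cB'=\cB$ gives the lemma. Put $x:=2m^{1-r}\le1/2$. By induction, if a proper subset of $\cB'$ is avoided, then one more tuple is avoided with conditional probability at least $1-x\ge4^{-x}$. This proves positivity. Let $\cB''$ consist of the tuples of $\cB'$ that miss $V(S)$. Since $|\cB'\setminus\cB''|\le|S|m^{r-1}/4$, we get $\Prob(\cA(\cB')\mid\cA(\cB''))\ge2^{-|S|}$. It remains to apply \eqref{eq:lopsided} to $\cB''$.
\end{proof}

\subsection{Positional games tools}
Client's strategy will come from the following criterion of Beck.

\begin{theorem}[\cite{beck2008}, see~\cite{HKT}]\label{thm:beck}
If $\cG\subseteq 2^X$ satisfies $\sum_{G\in\cG}(q+1)^{-|G|}<1$, then in the $(1:q)$ Waiter-Client game Client can ensure that no member of $\cG$ becomes entirely red.
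\end{theorem}

\section{Forcing likely properties}\label{sec:likely}

In this section we prove Theorem~\ref{thm:sharp}. Following Nenadov~\cite{nenadov2026}, Waiter offers elements of similar influence, found by discarding half of a random set. Two changes give the optimal constant. We control the conditional influences up to a factor close to one, by the argument behind the level-one inequality~\cite{talagrand}. We also let the permitted failure probability depend on $p$, which guarantees a large total influence.

Let $\cF\subseteq2^X$ be increasing and let $W=X_p$. Let $\cP_x$ be the event that $W-x\notin\cF$ and $W+x\in\cF$. The \emph{influence} of $x$ is $I_x:=\Prob(\cP_x)$. By the Margulis--Russo formula, $\frac{d}{dp}\Prob(X_p\in\cF)=\sum_xI_x$.

\begin{lemma}\label{lem:round}
For every $\eps\in(0,1)$ there is $K>0$ such that the following holds. Let $b\ge2$, $0<p\le(1-\eps)/b$ and $f:=\Prob(W\notin\cF)\in(0,1/e]$. If $\sum_xI_x\ge Kbf\log(1/f)$, then there is a $b$-set $Q\subseteq X$ such that
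\[
\Prob\big((W\setminus Q)+x\notin\cF\big)\le f\qquad\text{for every }x\in Q.
\]
\end{lemma}

\begin{proof}
Put $\xi:=\eps/4$, $K_0:=16/\xi^2$ and $K:=8K_0\sum_{j\ge0}(j+2)(1+\xi)^{-j}$. Since $(1-p)I_x\le f$, all influences are at most $2f$. For $j\ge0$ let
\[
B_j:=\{x:~2f(1+\xi)^{-j-1}<I_x\le2f(1+\xi)^{-j}\},\qquad h_j:=(j+2)\log(1/f).
\]
By the choice of $K$, some $j$ satisfies $|B_j|\ge4bK_0h_j$. Write $B:=B_j$, $h:=h_j$ and $I:=2f(1+\xi)^{-j-1}$. Then $e^{-h}\le I\le I_x\le(1+\xi)I$ for all $x\in B$.

For $x\in B$ and $R\subseteq X-x$, let $I_x(R):=\Prob(\cP_x\mid W\cap R=\emptyset)$. Call $R$ \emph{bad for $x$} if $|R|\le b$ and $|I_x(R)-I_x|>\xi I_x$. Suppose that $R_1,\dots,R_s$ are pairwise disjoint and bad for $x$. Let
\[
Z_i:=\pm\big(\mathbf 1[W\cap R_i=\emptyset]-(1-p)^{|R_i|}\big),
\]
with the sign of $I_x(R_i)-I_x$. These variables are independent and centered. By Bayes' formula,
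\[
\Exp[Z_i\mid\cP_x]=(1-p)^{|R_i|}\,|I_x(R_i)/I_x-1|\ge\xi/4.
\]
Jensen's inequality now gives
\[
e^{s\xi^2/4}\le\Exp\big[e^{\xi\sum Z_i}\mid\cP_x\big]\le e^h\,\Exp e^{\xi\sum Z_i}\le e^{h+s\xi^2/8},
\]
so $s\le K_0h/2$.

The set $B-x$ has room for $\lceil K_0h\rceil$ disjoint subsets of size $2b-1$. However these are chosen, at most half of them contain a set that is bad for $x$. Choosing them at random, we see that a uniformly random $(2b-1)$-subset of $B-x$ contains such a set with probability at most $1/2$. Hence a uniformly random $2b$-subset $Q^*$ of $B$ has, in expectation, at least $b$ elements $x$ for which no subset of $Q^*-x$ is bad. We thus find $Q=\{x_1,\dots,x_b\}\subseteq B$ with
\[
(1-\xi)I\le I_x(R)\le(1+\xi)^2I\qquad\text{for all }x\in Q\text{ and }R\subseteq Q-x.
\]
Deleting the elements of $Q$ one at a time and then adding $x\in Q$, we obtain
\begin{align*}
\Prob\big((W\setminus Q)+x\notin\cF\big)&=f+p\sum_{i=1}^bI_{x_i}(\{x_1,\dots,x_{i-1}\})-I_x(Q-x)\\
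&\le f+\big((1-4\xi)(1+\xi)^2-(1-\xi)\big)I\le f.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $K$ from Lemma~\ref{lem:round}, and put $b:=q+1$, $\phi(p):=\exp(-e^{Kbp})$ and $\delta:=\exp(-e^K)$. In a position with red set $S$ and free set $X'$, let $f(p):=\Prob(S\cup X'_p\notin\cF)$. Waiter maintains that
\begin{equation}\label{eq:invariant}
f(p)\le\phi(p)\qquad\text{for some }p\in[0,(1-\eps)/b].
\end{equation}
Initially this holds with $p=(1-\eps)/b$.

Before each round she takes the least $p$ satisfying \eqref{eq:invariant}. If $p=0$, then $f(0)<1$, so $S\in\cF$ and she has won. Otherwise $f(p)=\phi(p)\le1/e$, and $f>\phi$ on $[0,p)$. Therefore
\[
-f'(p)\ge-\phi'(p)=Kbf(p)\log(1/f(p)).
\]
So Lemma~\ref{lem:round} applies to the family $\{W\subseteq X':S\cup W\in\cF\}$. Waiter offers the resulting set $Q$. Whichever element Client keeps, \eqref{eq:invariant} still holds with the same $p$. Since the board is finite, she eventually reaches the case $p=0$.
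\end{proof}

In the next section we only need the following consequence, which is Nenadov's theorem up to the value of the constant.

\begin{corollary}\label{cor:transfer}
There is $\alpha>0$ such that Waiter wins the $(1:q)$ game on an increasing family $\cF$ whenever $\Prob(X_p\in\cF)\ge1/2$ and $(q+1)p\le\alpha$.
\end{corollary}

\begin{proof}
Take $\delta$ from Theorem~\ref{thm:sharp} with $\eps=1/2$, choose $j$ with $2^{-j}\le\delta$, and put $\alpha:=1/(2j)$. The union of $j$ independent copies of $X_p$ has density at most $jp$ and lies in $\cF$ with probability at least $1-\delta$.
\end{proof}

\section{Forcing factors}\label{sec:forcing}

\subsection{Patterns}
We prove a partite form of Theorem~\ref{thm:factor}(a). A \emph{pattern} $P$ consists of a vertex set $[r]$ and a non-empty list of edges, which are subsets of $[r]$ of size at least two. Repeated edges are allowed. Let $e(S)$ be the number of edges contained in $S\subseteq[r]$, and let $m_1(P):=\max_{|S|\ge2}e(S)/(|S|-1)$. We call $P$ \emph{strictly balanced} if only $S=[r]$ attains this maximum.

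Let $V$ be the union of disjoint parts $V_1,\dots,V_r$, each of size $n$. The board $X$ has one element for every edge $f$ in the list and every choice of one vertex from each $V_i$ with $i\in f$. For $t\subseteq V$, let $X(t)$ be the set of elements all of whose vertices lie in $t$. We call $t$ \emph{red} if all elements of $X(t)$ are red.

\begin{theorem}\label{thm:pattern}
For every pattern $P$ there is $c>0$ such that, if $n$ is large enough and $q\le cn^{1/m_1(P)}$, then Waiter can force a partition of $V$ into red tuples.
\end{theorem}

Theorem~\ref{thm:factor}(a) follows by taking $P=F$ and splitting the vertex set into $r$ equal parts.

It suffices to prove Theorem~\ref{thm:pattern} for strictly balanced patterns. To see this, we use induction on $r$ and collapse a densest subpattern, as Gerke and McDowell~\cite{gerke} do in random graphs. Let $S$ be a minimal set attaining $d:=m_1(P)$. The pattern induced on $S$ is strictly balanced, so Waiter can force a partition of $\bigcup_{i\in S}V_i$ into $n$ red tuples of this pattern. Regard these tuples as the vertices of one new part.

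Let $P'$ arise from $P$ by deleting the edges inside $S$ and identifying $S$ to one vertex $*$, keeping multiplicities. If no edges remain, Waiter is done. Otherwise, the elements of the board of $P'$ correspond to distinct free elements of $X$. For $T\subseteq[r]\setminus S$, the number of edges of $P'$ inside $T+*$ is $e(T\cup S)-e(S)\le d|T|$, and the number inside $T$ is $e(T)$. Hence $m_1(P')\le d$. By induction Waiter wins the game for $P'$, which gives the required partition for $P$.

\medskip

From now on $P$ is strictly balanced and has $g$ edges. Put $d:=g/(r-1)$ and $\theta:=n^{-1/d}$. Since $e(S)/d$ is a multiple of $1/g$, every non-empty $S\subseteq[r]$ satisfies
\begin{equation}\label{eq:balanced}
n^{|S|-1}\theta^{e(S)}\ge1,\qquad\text{and}\qquad n^{|S|-1}\theta^{e(S)}\ge n^{1/g}\quad\text{if }2\le|S|<r.
\end{equation}
We fix the constants
\[
a:=\sqrt{10r2^r},\quad\Lambda:=4ae^{2r+2},\quad\sigma:=\frac1{r2^{r+1}},\quad\eta:=\frac{\sigma}{4\Lambda^{r-1}},\quad C:=(20e\Lambda)^r.
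\]
We then choose $\eps_0>0$ small in terms of $r$ and $g$, next $c$ small in terms of $r$, $g$ and $\eps_0$, and finally $n$ large. Let $q\le c/\theta$ and $\ell_*:=n/(\log n)^{3g}$.

Each time we use Corollary~\ref{cor:transfer}, the ratio $p/\theta$ is bounded in terms of $r$, $g$ and $\eps_0$. So the condition $(q+1)p\le\alpha$ holds by the choice of $c$.

\subsection{Preparing the board}
An \emph{$i$-stub} is a set with one vertex in each part other than $V_i$. For an $i$-stub $t$ and $v\in V_i$, let $X_v(t):=X(t+v)\setminus X(t)$. Waiter begins by forcing a supply of red stubs, which she uses throughout the game. Put
\[
\mu_i:=n^{r-1}\theta^{e([r]-i)}.
\]
Families $\cH_1,\dots,\cH_r$, where $\cH_i$ consists of $i$-stubs, form a \emph{supply} if the following holds for every $i$.
\begin{enumerate}[(S1)]
\item If $K\subseteq V$ has $\ell_j\ge\ell_*$ vertices in $V_j$ for each $j\ne i$, then $K$ contains at least $\frac12\mu_i\prod_{j\ne i}(\ell_j/n)$ members of $\cH_i$.
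\item For $v\in V_i$ we have $\sum_{t,t'\in\cH_i}\theta^{-|X_v(t)\cap X_v(t')|}\le a^2\mu_i^2$.
\end{enumerate}
The sum in (S2) does not depend on $v$, and (S2) implies $|\cH_i|\le a\mu_i$.

To measure how much of the board has been used near a vertex $v\in V_i$, we give each $x\in X$ the weights
\[
w'_v(x):=\frac{|\{\text{tuples }t\ni v:~x\in X(t)\}|}{n^{r-1}},\qquad
w''_v(x):=\frac{|\{t\in\cH_i:~x\in X_v(t)\}|}{\mu_i}.
\]
The \emph{load} of $Y\subseteq X$ is $\max_{v\in V}\big(w'_v(Y)+w''_v(Y)\big)$.

\begin{lemma}\label{lem:load}
For a fixed supply and $1/\log n\le\beta\le 1$, the set $X_\beta$ a.a.s.\ has load at most $3ag\beta$.
\end{lemma}

\begin{proof}
We have $w'_v(X)=g$ and $w'_v(x)\le1/n$, so $\sum_xw'_v(x)^2\le g/n$. By (S2), we have $w''_v(X)\le ag$ and
\[
\sum_xw''_v(x)^2=\mu_i^{-2}\sum_{t,t'\in\cH_i}|X_v(t)\cap X_v(t')|\le a^2g\theta.
\]
By Hoeffding's inequality, each of $w'_v(X_\beta)$ and $w''_v(X_\beta)$ exceeds its mean by more than $\beta/2$ with probability $o(1/n)$. A union bound over $v$ finishes the proof.
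\end{proof}

\begin{lemma}\label{lem:supply}
There is a set $Y_0\subseteq X$ such that, playing on $Y_0$, Waiter can force a supply of red stubs with respect to which $Y_0$ has load at most $3ag\eps_0$.
\end{lemma}

\begin{proof}
Let $Y_0:=X_{\eps_0}$ and $W:=(Y_0)_{\theta/\eps_0}$, so that $W$ is distributed as $X_\theta$. Let $\cH_i$ consist of the $i$-stubs $t$ with $X(t)\subseteq W$.

For a set $K$ as in (S1), the expected number of members of $\cH_i$ inside $K$ is $\mu_i\prod_{j\ne i}(\ell_j/n)=\mu_in^{-o(1)}$. If $e([r]-i)=0$, this number is deterministic. Otherwise we group pairs of stubs by the set $S$ of parts in which they agree. By \eqref{eq:balanced},
\[
\bar\Delta\le\sum_{S\subseteq[r]-i,\ e(S)\ge1}\frac{\mu_i^2}{n^{|S|}\theta^{e(S)}}\le2^r\mu_i^2n^{-1-1/g}.
\]
By Janson's inequality, $K$ violates (S1) with probability at most $\exp(-n^{1+1/g-o(1)})$. There are at most $2^{rn}$ sets $K$, so (S1) holds a.a.s.

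The same grouping shows that the sum in (S2) has expectation at most
\[
\mu_i^2\sum_{S\subseteq[r]-i}n^{-|S|}\theta^{-e(S+i)}\le2^{r-1}\mu_i^2.
\]
By Markov's inequality, (S2) holds for all $i$ with probability at least $0.95$.

Let $v\in V_i$. The family $\cH_i$ depends only on elements with no vertex in $V_i$, while $w''_v$ is supported on elements containing $v$. So the estimate for $w''_v$ in Lemma~\ref{lem:load} applies to $Y_0$ conditionally on any $\cH_i$ satisfying (S2). The weights $w'_v$ are deterministic. Altogether, with probability at least $0.9$ the families $\cH_i$ form a supply for which $Y_0$ has load at most $3ag\eps_0$.

Fix $Y_0$ for which this event has conditional probability at least $0.9$. By Corollary~\ref{cor:transfer}, Waiter can play on $Y_0$ so that the red set contains a set $W$ for which the event holds.
\end{proof}

This supply is now fixed. During the rest of the game Waiter keeps a set $Y\subseteq X$, initially $Y_0$, and a set of \emph{retired} vertices, initially empty. A position is \emph{admissible} if $Y$ has load at most $\eta$ and every colored element belongs to $Y$ or contains a retired vertex.

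\subsection{Families of remainders}
A subset of $V$ is \emph{balanced of width $\ell$} if it has $\ell$ vertices in each part. A \emph{remainder} is a balanced set $L$ without retired vertices such that $V\setminus L$ can be partitioned into red tuples. Waiter's goal is to make the empty set a remainder.

Let $\cK$ be a family of subsets of $V$, each having exactly $\ell_i$ vertices in $V_i$ for every $i$. We define its \emph{density} and its \emph{link} at $T\subseteq V$ by
\[
\rho(\cK):=|\cK|\prod_{i=1}^r\frac{\ell_i!}{n^{\ell_i}},\qquad\cK(T):=\{K\setminus T:~T\subseteq K\in\cK\}.
\]
The empty family has density $0$, and always $\rho(\cK)\le1$. If $K\in\cK$ is uniformly random, then
\begin{equation}\label{eq:link}
\Prob(T\subseteq K)=\frac{\rho(\cK(T))}{\rho(\cK)}\prod_{i=1}^r\frac{(\ell_i)_{|T\cap V_i|}}{n^{|T\cap V_i|}}.
\end{equation}
In particular, for $\ell_i\ge1$,
\begin{equation}\label{eq:average}
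\rho(\cK)=\frac1n\sum_{v\in V_i}\rho(\cK(\{v\})).
\end{equation}

A non-empty family $\cK$ is \emph{regular} if $\rho(\cK(T))\le\Lambda^{|T|}\rho(\cK)$ for all $T\subseteq V$. An \emph{$(\ell,\gamma)$-family} is a family of remainders of width $\ell$ with density at least $e^{-\gamma\ell}$. By \eqref{eq:link}, a uniformly random member $L$ of a regular $(\ell,\gamma)$-family satisfies
\begin{equation}\label{eq:vertexspread}
\Prob(B\subseteq L)\le(\Lambda\ell/n)^{|B|}\qquad\text{for all }B\subseteq V.
\end{equation}

\subsection{Cleaning operations}
We first show that Waiter can cover a prescribed vertex while losing only a constant factor in density. It is important that this factor is much smaller than $\Lambda$.

\begin{lemma}\label{lem:cover}
Consider an admissible position. Let $\cK$ be a regular family whose members contain no retired vertices and have at least $\ell_*$ vertices in each part. Let $v\in V_i$ be a vertex that is not retired. Offering only elements that contain $v$, Waiter can force a red tuple $t+v$ with $\rho(\cK(t))\ge\rho(\cK)/(4a)$.
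\end{lemma}

\begin{proof}
For $t\in\cH_i$ put $R(t):=\rho(\cK(t))/\rho(\cK)$, so that $R(t)\le\Lambda^{r-1}$. Averaging (S1) over $K\in\cK$ and using \eqref{eq:link}, we get $\sum_{t\in\cH_i}R(t)\ge\mu_i/2$. The stubs with $R(t)<1/(4a)$ contribute at most $\mu_i/4$ to this sum. Hence at least $\mu_i/(4\Lambda^{r-1})$ stubs have $R(t)\ge1/(4a)$.

Discard those for which $X_v(t)$ meets $Y$. There are at most $\eta\mu_i$ of them, so a family $\cH'$ of at least $\mu_i/(8\Lambda^{r-1})$ stubs remains. Each $t\in\cH'$ lies in a member of $\cK$ and so has no retired vertex. Thus all elements of $X_v(t)$ are free.

Let $p:=2(8a\Lambda^{r-1})^2\theta$, and let $N$ count the stubs $t\in\cH'$ with $X_v(t)\subseteq X_p$. By (S2),
\[
\frac{\operatorname{Var}N}{(\Exp N)^2}\le\frac1{|\cH'|^2}\sum_{\substack{t,t'\in\cH'\\X_v(t)\cap X_v(t')\ne\emptyset}}p^{-|X_v(t)\cap X_v(t')|}\le\frac\theta p\cdot\frac{a^2\mu_i^2}{|\cH'|^2}\le\frac12.
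\]
So $\Prob(N>0)\ge1/2$. By Corollary~\ref{cor:transfer}, Waiter can play on $\bigcup_{t\in\cH'}X_v(t)$ and make one of these sets red. Since the stub $t$ is already red, so is $t+v$.
\end{proof}

\begin{lemma}\label{lem:clean}
Suppose that an admissible position has an $(\ell,\gamma)$-family with $\ell\ge2\ell_*$ and $\gamma\le r+1$. Then, without changing $Y$, Waiter can reach an admissible position with a regular $(\ell',\gamma)$-family, where $\ell/2\le\ell'\le\ell$.
\end{lemma}

\begin{proof}
Waiter maintains a set $D$ of waiting vertices and a family $\cK$ of sets disjoint from $D$, such that $D\cup K$ is a remainder for every $K\in\cK$. Initially $D=\emptyset$ and $\cK$ is the given family. She repeats the following steps as long as one of them applies.
\begin{enumerate}[(i)]
\item If $\cK$ is not regular, she takes a set $T$ with $\rho(\cK(T))>\Lambda^{|T|}\rho(\cK)$, adds $T$ to $D$, and replaces $\cK$ with $\cK(T)$.
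\item If $\cK$ is regular and there is $v\in D$, she forces a red tuple $t+v$ by Lemma~\ref{lem:cover}. She then removes $v$ from $D$, retires it, and replaces $\cK$ with $\cK(t)$.
\end{enumerate}
Both steps preserve admissibility and the stated property of $D$ and $\cK$.

At any moment, let $s$ be the number of vertices that have ever entered $D$. Step (ii) has been performed $s-|D|$ times, so
\[
1\ge\rho(\cK)\ge e^{-\gamma\ell}\Big(\frac{\Lambda}{4a}\Big)^s=e^{-\gamma\ell+(2r+2)s}.
\]
Thus $s\le\ell/2$, and the members of $\cK$ have at least $\ell-s\ge\ell_*$ vertices in each part. This shows that Lemma~\ref{lem:cover} can always be applied and that the process stops. At the end $D=\emptyset$, and $\cK$ is a regular family of remainders of width $\ell':=\ell-s$. The displayed inequality gives $\rho(\cK)\ge e^{-\gamma\ell'}$.
\end{proof}

\subsection{Shrinking operations}
Throughout this subsection we consider an admissible position with a regular $(\ell,\gamma)$-family $\cL$, where $\ell\ge\ell_*$, and we put $\lambda:=\ell/n$.

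A tuple $t$ is \emph{blocked} if $X(t)$ meets $Y$. Every vertex lies in at most $\eta n^{r-1}$ blocked tuples. If a tuple inside a remainder is not blocked, then all its elements are free. Call $L\in\cL$ \emph{sound} if each of its vertices lies in at most $\sigma\ell^{r-1}$ blocked tuples contained in $L$.

\begin{lemma}\label{lem:sound}
At least half of the members of $\cL$ are sound.
\end{lemma}

\begin{proof}
Let $L\in\cL$ be uniformly random and let $j:=\lceil2\log_2n\rceil$. For $v\in V$, let $N_v$ count the sequences of $j$ blocked tuples that contain $v$, are otherwise disjoint, and lie in $L+v$. By \eqref{eq:vertexspread},
\[
\Exp N_v\le(\eta n^{r-1})^j(\Lambda\lambda)^{(r-1)j}=(\sigma\ell^{r-1}/4)^j.
\]
If $v$ witnesses that $L$ is not sound, then choosing the tuples greedily gives
\[
N_v\ge(\sigma\ell^{r-1}-jr\ell^{r-2})^j\ge(\sigma\ell^{r-1}/2)^j.
\]
So $L$ fails to be sound with probability at most $rn2^{-j}\le1/2$.
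\end{proof}

Let $N$ be a balanced subset of a sound remainder, of width $m\ge\ell/2$. By the choice of $\sigma$, Lemma~\ref{lem:partition} applies to $N$ and its blocked tuples. Choose a uniformly random partition $M$ of $N$ into tuples that are not blocked. We call $A:=\bigcup_{t\in M}X(t)$ a \emph{random completion} of $N$. It consists of $gm$ free elements.

The factor $\lambda^{1/g}$ in the next lemma is the reason why Waiter needs less of the board as the remainders shrink.

\begin{lemma}\label{lem:completion}
Let $N$ be a random set as above, of fixed width $m\ge \ell/2$, and let $\cE$ be an event such that $\Prob(\cE,\,B\subseteq N)\le\pi(5\Lambda\lambda)^{|B|}$ for all $B\subseteq V$. Let $A$ be a random completion of $N$, conditionally independent of $\cE$ given $N$. Then
\[
\Prob(\cE,\,J\subseteq A)\le\pi\big(C\lambda^{1/g}\theta\big)^{|J|}\qquad\text{for all }J\subseteq X.
\]
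\end{lemma}

\begin{proof}
We may assume that $J\ne\emptyset$. View $J$ as a hypergraph, let $B$ be the set of vertices it covers, and let $s$ be its number of components. We may also assume that every component lies in a tuple, since otherwise $J\not\subseteq A$. Then
\[
|J|\le d(|B|-s),\qquad |J|/g\le s\le|J|,\qquad|B|\le r|J|.
\]

Fix $N\supseteq B$. Suppose that $J\subseteq A$ and that exactly $z\le m$ tuples of $M$ meet $B$. There are at most $\binom szm^{s-z}$ ways to divide the components into $z$ groups, and at most $m^{rz-|B|}$ ways to extend the groups to tuples. By Lemma~\ref{lem:partition},
\[
\Prob(J\subseteq A\mid N)\le\sum_{z}\binom szm^{s-z}m^{rz-|B|}\Big(\frac{2e}m\Big)^{(r-1)z}\le(2e)^{rs}m^{s-|B|}.
\]
Since $m\ge\lambda n/2$, it follows that
\[
\Prob(\cE,\,J\subseteq A)\le\pi(10\Lambda)^{|B|}(2e)^{rs}\lambda^sn^{s-|B|}\le\pi\big(C\lambda^{1/g}\theta\big)^{|J|}.\qedhere
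\]
\end{proof}

\begin{lemma}\label{lem:shrink}
Suppose that $\lambda\ge(\log n)^{-2g}$. Put $\eps:=\eps_0\lambda^{1/(4g)}$ and assume $r\le\gamma\le r+1-2\eps$. Then, playing on a set $Y'$ of load at most $3ag\eps$, Waiter can force an $(\ell',\gamma+2\eps)$-family with $2\ell_*\le\ell'\le\ell/2$.
\end{lemma}

\begin{proof}
Put $\gamma':=\gamma+\eps$ and $u:=\lceil\eps\ell/(2r+2)\rceil$. We shall choose a random $L\in\cL$ and a subset $U\subseteq L$ of width $u$. Waiter will then almost cover $L\setminus U$ for many values of $U$ at once.

\smallskip
\emph{Step 1: splitting the family.} We use a decomposition of the kind found in~\cite{GPW,KZ}. Start with the family $\cR$ of sound members of $\cL$. While $|\cR|\ge|\cL|/4$, choose a balanced set $T$ that maximizes $e^{-\gamma'|T|/r}\rho(\cR(T))$, and remove from $\cR$ all members containing $T$. The removed members form a \emph{piece} with \emph{core} $T$. By Lemma~\ref{lem:sound}, the pieces together contain at least a quarter of $\cL$.

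Consider one piece. Let $\cK:=\cR(T)$, and let $m:=\ell-|T|/r$ be the width of its members. Comparing $T$ with the empty set gives $e^{-\gamma'(\ell-m)}\ge e^{-\gamma\ell}/4$. Hence $\gamma'm\ge\eps\ell-\log4$, and so $m\ge u$. We also have
\begin{equation}\label{eq:piece}
\rho(\cK(B))\le e^{\gamma'j}\rho(\cK)\qquad\text{for all }B\subseteq V,\text{ where }j:=\max_i|B\cap V_i|.
\end{equation}
Indeed, if $\cK(B)\neq\emptyset$, then by \eqref{eq:average} we can extend $B$ to a balanced set of width $j$ without decreasing the density of the link. For balanced sets, \eqref{eq:piece} follows from the choice of $T$.

\smallskip
\emph{Step 2: choosing $U$.} Let $L$ be uniformly random in the union of the pieces, and let $T$ be the core of its piece. Let $U$ be a uniformly random balanced subset of $L\setminus T$ of width $u$. Put $N:=L\setminus U$ and
\[
\pi:=e^{\gamma'u}(u!/n^u)^r.
\]
By \eqref{eq:vertexspread}, for every $B\subseteq V$,
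\begin{equation}\label{eq:first}
\Prob(B\subseteq L)\le(4\Lambda\lambda)^{|B|}.
\end{equation}
Let $U_0$ be balanced of width $u$, and let $B$ be disjoint from $U_0$. Conditionally on the piece, \eqref{eq:link} and \eqref{eq:piece}, applied to $U_0\cup B$, show that the probability of the event $\{U=U_0,\ B\subseteq L\setminus T\}$ is at most
\[
\binom mu^{-r}e^{\gamma'(u+|B|)}\Big(\frac{(m)_u}{n^u}\Big)^r\lambda^{|B|}\le\pi(\Lambda\lambda)^{|B|}.
\]
The core is determined by the piece and is contained in $L$. Summing over the possible values $B_1$ of $B\cap T$ and using \eqref{eq:first}, we get for every $B\subseteq V$ that
\begin{equation}\label{eq:second}
\Prob(U=U_0,\,B\subseteq N)\le\sum_{B_1\subseteq B}(4\Lambda\lambda)^{|B_1|}\,\pi(\Lambda\lambda)^{|B|-|B_1|}=\pi(5\Lambda\lambda)^{|B|}.
\end{equation}

\smallskip
\emph{Step 3: playing.} Let $A$ be a random completion of $N$, and put
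\[
k:=g(\ell-u),\qquad\zeta:=\eps^3,\qquad p:=C\eps_0^{-4}\eps\theta,\qquad h:=\lfloor5\zeta k\rfloor.
\]
Then $\zeta p=C\lambda^{1/g}\theta$. By \eqref{eq:first}, \eqref{eq:second} and Lemma~\ref{lem:completion}, the pair $(U,A)$ satisfies the assumptions of Lemma~\ref{lem:labels} on the set $X'$ of free elements.

Call $W\subseteq X'$ \emph{rich} if there are at least $e^{-2\zeta k}/\pi$ sets $U_0$ such that $|A_0\setminus W|\le h$ for some possible value $(U_0,A_0)$ of $(U,A)$. This property is increasing, and $X'_p$ is rich with probability at least $0.9$.

Let $Y':=X'_\eps$. With probability at least $0.8$, the set $Y'$ is such that $Y'_{p/\eps}$ is rich with probability at least $1/2$. Since $\eps\ge1/\log n$, Lemma~\ref{lem:load} allows us to fix such a set $Y'$ of load at most $3ag\eps$. As $p/\eps=C\eps_0^{-4}\theta$, Corollary~\ref{cor:transfer} shows that Waiter can force a rich red set by playing on $Y'$.

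\smallskip
\emph{Step 4: counting the new remainders.} For each $U_0$ counted in the definition of richness, there are $L\in\cL$ containing $U_0$ and a partition of $L\setminus U_0$ into tuples, all but at most $h$ of which are red. Add to $U_0$ exactly $h$ of these tuples, including all that are not red. The result is a remainder of width $\ell':=u+h$. Each remainder arises from at most $\binom{\ell'}u^r$ sets $U_0$. So these remainders form a family of density at least
\[
\frac{e^{-2\zeta k}}{\pi}\binom{\ell'}u^{-r}\Big(\frac{\ell'!}{n^{\ell'}}\Big)^r=e^{-2\zeta k-\gamma'u}\Big(\frac{h!}{n^h}\Big)^r\ge\exp\Big(-\gamma'u-2rh\log\frac{en}h\Big).
\]
We have $2\eps^3\ell\le h\le5g\eps^3\ell$ and $\lambda\ge\eps^{4g}$. Hence
\[
2rh\log(en/h)=O_{r,g}\big(\eps^3\log(1/\eps)\,\ell\big),
\]
which is at most $\eps u$ because $\eps\le\eps_0$ is small. So the density is at least $e^{-(\gamma+2\eps)\ell'}$. Finally, $\ell'\le\ell/2$ and $\ell'\ge u=\Omega\big(n(\log n)^{-2g-1/2}\big)$, so $\ell'\ge2\ell_*$.
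\end{proof}

\subsection{Proof of Theorem~\ref{thm:pattern}}
We now combine the lemmas above.

\subsection*{Strategy description}
Waiter plays in three stages.

\smallskip\noindent\textbf{Stage I.} She forces a supply by Lemma~\ref{lem:supply} and sets $Y:=Y_0$. She puts $\cL_0:=\{V\}$, $\ell_0:=n$ and $\gamma_0:=r$.

\smallskip\noindent\textbf{Stage II.} Suppose that she has a regular $(\ell_j,\gamma_j)$-family $\cL_j$. If $\ell_j<n(\log n)^{-2g}$, she moves to Stage III. Otherwise she puts $\eps_j:=\eps_0(\ell_j/n)^{1/(4g)}$, applies Lemma~\ref{lem:shrink}, and adds $Y'$ to $Y$. She then applies Lemma~\ref{lem:clean}. This gives a regular $(\ell_{j+1},\gamma_{j+1})$-family $\cL_{j+1}$ with
\[
\ell_*\le\ell_{j+1}\le\ell_j/2\qquad\text{and}\qquad\gamma_{j+1}=\gamma_j+2\eps_j,
\]
and she repeats Stage II.

\smallskip\noindent\textbf{Stage III.} She forces a partition of one member of the last family into red tuples.

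\subsection*{Strategy discussion}
Since $(n)_j\ge(n/e)^j$ for $j\le n$, the family $\cL_0$ is a regular $(n,r)$-family.

In Stage II we have $\ell_j\le2^{-j}n$, and so
\[
\sum_j\eps_j\le\frac{\eps_0}{1-2^{-1/(4g)}}\le8g\eps_0.
\]
Therefore, at all times $\gamma_j+2\eps_j\le r+16g\eps_0\le r+1$, and the load of $Y$ is at most $3ag(1+8g)\eps_0\le\eta$. So the position is admissible whenever Lemma~\ref{lem:shrink} or Lemma~\ref{lem:clean} is applied, and their other assumptions hold too.

At the start of Stage III the position is admissible, and there is a regular family of remainders of width $\ell$, where $\ell_*\le\ell<n(\log n)^{-2g}$. Let $L$ be a uniformly random sound member and let $A$ be a random completion of $L$. By \eqref{eq:vertexspread} and Lemmas~\ref{lem:sound} and~\ref{lem:completion},
\[
\Prob(J\subseteq A)\le\big(C\theta/(\log n)^2\big)^{|J|}\qquad\text{for all }J\subseteq X.
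\]
Since $|A|\le gn$, Theorem~\ref{thm:fknp} shows that a $\theta$-random set of free elements contains a possible value of $A$ with probability at least $1/2$. By Corollary~\ref{cor:transfer}, Waiter can make such a value red. The corresponding remainder and its complement are then both partitioned into red tuples. \hfill$\Box$

\section{Avoiding factors}\label{sec:avoiding}

We prove Theorem~\ref{thm:factor}(b). Let $F'\subseteq F$ attain $m_1(F)$, and let $\cG$ consist of the edge sets formed by $n/r$ vertex-disjoint copies of $F'$. Every $F$-factor contains a member of $\cG$. If $q\ge3rn^{1/m_1(F)}$, then
\[
\sum_{G\in\cG}(q+1)^{-|G|}\le\frac{n^{v(F')n/r}}{(n/r)!}\,(q+1)^{-e(F')n/r}\le\left(\frac{ern^{v(F')-1}}{(q+1)^{e(F')}}\right)^{n/r}\le\Big(\frac e3\Big)^{n/r}<\frac12.
\]
By Theorem~\ref{thm:beck}, Client can avoid all members of $\cG$. \hfill$\Box$

\smallskip
The same computation shows that $F$-factors have expectation threshold $\Omega(n^{-1/m_1(F)})$. So Theorem~\ref{thm:factor}(a) gives the conclusion of Conjecture~\ref{conj:nenadov} for $F$-factors, with a constant depending on $F$.

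\section{Client-Waiter spanning tree game}\label{sec:cw}

We prove Corollary~\ref{cor:cw}, using the same obstruction as in~\cite{trees}. Fix a small $\xi>0$, and put $t:=\lfloor(1-\xi)\log_2n\rfloor$ and $p:=2^{-1-\xi}$. Then $p^t\ge n^{-1+\xi^2}$. The probability that some $t$ vertices of $G(n,p)$ have no common neighbor is therefore at most $n^t(1-p^t)^{n-t}=o(1)$.

In a round of the unbiased game the two colors play symmetric roles. So by Theorem~\ref{thm:sharp}, Waiter can ensure that every $t$ vertices have a common blue neighbor. The red graph then has no dominating set of size $t$.

Let $T$ be obtained from a path on $t$ vertices by attaching $n-t$ leaves as evenly as possible. The path dominates $T$, so there is no red copy of $T$. If $\xi$ is small enough, then $\Delta(T)\le n/t+2\le(1+\eps)n/\log_2n$. \hfill$\Box$

\section{Concluding remarks}\label{sec:concluding}

Conjecture~\ref{conj:nenadov} remains open in general. Our proof uses a special feature of factors: every partition of a remainder into red tuples completes the structure. This allows Waiter to cover the waiting vertices separately, each with partners of her choice. We have made no attempt to optimize the constant $c$ in Theorem~\ref{thm:factor}, and we do not know whether the threshold bias divided by $n^{1/m_1(F)}$ converges.

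\subsection{Spanning trees in biased games}
Let $D(n,q)$ be the largest $\Delta$ such that Waiter can force any given spanning tree of maximum degree at most $\Delta$ in the $(1:q)$ game on $K_n$. By~\cite{trees}, $D(n,1)=\Theta(n)$. We expect that no logarithm appears at any bias.

\begin{conjecture}
There is $c>0$ such that $D(n,q)=\Theta(n/q)$ for all $1\le q\le cn$.
\end{conjecture}

The obstacle for our method is that the last step of a tree embedding may require a short path between two prescribed vertices, which Waiter cannot force when $q$ is linear.

\subsection{Other consequences of Theorem~\ref{thm:sharp}}
The theorem transfers constants from random structures without loss. For example, the expected number of proper $k$-colorings of $G(n,p)$ is at most $k^n(1-p)^{n^2/(2k)-n/2}$. So for fixed $k\ge2$, Waiter can force a graph that is not $k$-colorable whenever $q\le(\frac12-\eps)n/(k\log k)$ and $n$ is large. The bound in~\cite{HKT} has, for large $k$, the constant $\frac{\log2}4$ in place of $\frac12$. It would be interesting to find the best dependence of $\delta$ on $\eps$ in Theorem~\ref{thm:sharp}, and an analogue for biased Client-Waiter games.

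\begin{thebibliography}{99}

\bibitem{trees}
G.~Adamski, S.~Antoniuk, M.~Bednarska-Bzd\k{e}ga, D.~Clemens, F.~Hamann, and Y.~Mogge, \emph{Creating spanning trees in Waiter-Client games}, arXiv:2403.18534 (2024).

\bibitem{ALWZ}
R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. \textbf{194} (2021), 795--815.

\bibitem{beck2002}
J.~Beck, \emph{Positional games and the second moment method}, Combinatorica \textbf{22} (2002), 169--216.

\bibitem{beck2008}
J.~Beck, \emph{Combinatorial games: Tic-tac-toe theory}, Cambridge University Press, 2008.

\bibitem{BHKL}
M.~Bednarska-Bzd\k{e}ga, D.~Hefetz, M.~Krivelevich, and T.~\L uczak, \emph{Manipulative waiters with probabilistic intuition}, Combin. Probab. Comput. \textbf{25} (2016).

\bibitem{BHL}
M.~Bednarska-Bzd\k{e}ga, D.~Hefetz, and T.~\L uczak, \emph{Picker-Chooser fixed graph games}, J. Combin. Theory Ser. B \textbf{119} (2016).

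\bibitem{dvorak}
V.~Dvo\v{r}\'ak, \emph{Waiter-Client clique-factor game}, Discrete Math. \textbf{346} (2023).

\bibitem{erdosspencer}
P.~Erd\H{o}s and J.~Spencer, \emph{Lopsided Lov\'asz local lemma and Latin transversals}, Discrete Appl. Math. \textbf{30} (1991), 151--154.

\bibitem{FKNP}
K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. \textbf{194} (2021), 475--495.

\bibitem{gerke}
S.~Gerke and A.~McDowell, \emph{Nonvertex-balanced factors in random graphs}, J. Graph Theory \textbf{78} (2015).

\bibitem{GPW}
M.~G\"o\"os, T.~Pitassi, and T.~Watson, \emph{Query-to-communication lifting for BPP}, SIAM J. Comput. \textbf{49} (2020).

\bibitem{HSS}
B.~Haeupler, B.~Saha, and A.~Srinivasan, \emph{New constructive aspects of the Lov\'asz local lemma}, J. ACM \textbf{58} (2011).

\bibitem{HKT}
D.~Hefetz, M.~Krivelevich, and W.~E. Tan, \emph{Waiter-Client and Client-Waiter planarity, colorability and minor games}, Discrete Math. \textbf{339} (2016); arXiv:1412.1346.

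\bibitem{JLR}
S.~Janson, T.~\L uczak, and A.~Ruci\'nski, \emph{Random graphs}, Wiley, 2000.

\bibitem{JKV}
A.~Johansson, J.~Kahn, and V.~Vu, \emph{Factors in random graphs}, Random Structures Algorithms \textbf{33} (2008), 1--28.

\bibitem{KZ}
A.~Kupavskii and D.~Zakharov, \emph{Spread approximations for forbidden intersections problems}, Adv. Math. \textbf{445} (2024).

\bibitem{MNSZ}
E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik, \emph{A second moment proof of the spread lemma}, arXiv:2209.11347 (2022).

\bibitem{nenadov2023}
R.~Nenadov, \emph{Probabilistic intuition holds for a class of small subgraph games}, Proc. Amer. Math. Soc. \textbf{151} (2023).

\bibitem{nenadov2026}
R.~Nenadov, \emph{Probabilistic and game thresholds}, arXiv:2610.30730 (2026).

\bibitem{parkpham}
J.~Park and H.~T. Pham, \emph{A proof of the Kahn--Kalai conjecture}, J. Amer. Math. Soc. \textbf{37} (2024), 235--243.

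\bibitem{talagrand}
M.~Talagrand, \emph{How much are increasing sets positively correlated?}, Combinatorica \textbf{16} (1996), 243--258.

\end{thebibliography}

\end{document}
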